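\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\vol}{{\rm Vol}}

\begin{document}
\title{An Exponential Improvement of Godbersen's Inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Godbersen's inequality bounds $V(K[j],-K[n-j])$ by $\binom nj\vol(K)$ for every
convex body $K\subset\R^n$. We show that, when $j/n$ stays away from $0$ and $1$,
the bound can be multiplied by $4n\exp(-ne^{-Cr})$. Here
$r=V(K[n-1],-K)/\vol(K)$, a quantity that is at most the Minkowski asymmetry of
$K$. The dependence on $r$ is optimal up to the constant $C$, and the transition
to almost extremal bodies occurs when $r$ is of order $\log n$. We also obtain
an exponential gain in the Rogers--Shephard inequality, and we prove the
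generalized F\'ary--R\'edei conjecture for all bodies with $r\le c\log n$.
\end{abstract}

\section{Introduction and results}

Throughout, $K\subset\R^n$ is a convex body, meaning a compact convex set with
interior points. Godbersen \cite{God} conjectured that the mixed volumes of $K$
and $-K$ satisfy
\begin{equation}\label{eq:God}
V(K[j],-K[n-j])\le\binom nj\vol(K),\qquad 1\le j\le n-1 .
\end{equation}
This refines the Rogers--Shephard inequality
$\vol(K-K)\le\binom{2n}n\vol(K)$ of \cite{RS1}. Artstein-Avidan, Einhorn,
Florentin and Ostrover \cite{AEFO} proved \eqref{eq:God} with
$n^n/(j^j(n-j)^{n-j})$ in place of $\binom nj$, and the conjecture was recently
proved by Kotrbat\'y and Mouamine \cite{KM}. Simplices are the only equality
cases \cite{FPS,FKMW}. Versions for several bodies appear in \cite{ACO}, and
stability is studied in \cite{Stab}; for the Rogers--Shephard inequality see
\cite{Bor}.

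As \eqref{eq:God} is sharp, a better bound has to take the shape of $K$ into
account. We use the first of the mixed volumes in question, and set
\[ r(K)=\frac{V(K[n-1],-K)}{\vol(K)} .\]
Let $s(K)$ be the Minkowski asymmetry of $K$, the least $s$ for which a translate
of $-K$ lies in $sK$. Then $1\le r(K)\le s(K)\le n$. The Alexandrov--Fenchel
inequality gives
\begin{equation}\label{eq:AF}
V(K[j],-K[n-j])\le r(K)^{j}\,\vol(K).
\end{equation}
For $j=n/2$ this is weaker than \eqref{eq:God} as soon as $r(K)\ge4$. We are not
aware of an earlier result that gives an exponential gain over \eqref{eq:God}
for all bodies of asymmetry at most $10$, say.

Our main theorem gives such a gain for every bound on $r(K)$. For
$0<\lambda\le\frac12$ and $r\ge1$ put
\[ \delta(\lambda,r)=\lambda^{200(1+\lambda r)} .\]
The left-hand side of \eqref{eq:God} is symmetric in $j$ and $n-j$, so it is
enough to treat $j\le n/2$.

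\begin{thm}\label{thm:main}
Let $K\subset\R^n$ be a convex body, let $1\le j\le n/2$ and $\lambda=j/n$. Then
\[ V(K[j],-K[n-j])\le 8j\,e^{-\delta(\lambda,r(K))\,n}\binom nj\vol(K). \]
\end{thm}

Since $\delta$ decreases in $r$, one may replace $r(K)$ by $s(K)$. The next
theorem shows that the gain has to decay exponentially in $r$, even under the
stronger assumption on $s(K)$.

\begin{thm}\label{thm:example}
For every $1\le s\le n$ there is a convex body $K_s\subset\R^n$ with
$r(K_s)\le s(K_s)\le s$ such that, whenever $j\le n/2$ and $\lambda=j/n$ satisfies
$\lambda s\ge6$,
\[ V(K_s[j],-K_s[n-j])\ge\frac1{625}\exp\big(-4j\,e^{-\lambda s/2}\big)
\binom nj\vol(K_s). \]
Moreover, if $\varepsilon>0$ is fixed, $s=(2+\varepsilon)\log n$ and
$j=\lfloor n/2\rfloor$, then the ratio of the two sides of \eqref{eq:God} for
$K_s$ tends to $1$ as $n\to\infty$.
\end{thm}

Thus, for fixed $\lambda$ and large $r$, the best exponential gain over
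\eqref{eq:God} for bodies with $r(K)\le r$ is $\exp(-ne^{-\Theta(r)})$, where the
implied constants depend only on $\lambda$. For the middle mixed volume there is
a threshold at $r\asymp\log n$. Every body with $r(K)\le c\log n$ falls short of
\eqref{eq:God} by a factor at most $4ne^{-\sqrt n}$, while some bodies of asymmetry
at most $(2+\varepsilon)\log n$ attain it asymptotically. The asymmetry of a
simplex, by comparison, is $n$.

Theorem \ref{thm:main} follows from an estimate for unbalanced difference bodies.

\begin{thm}\label{thm:diff}
For every convex body $K\subset\R^n$ and every $0<\lambda\le\frac12$,
\[ \vol\big((1-\lambda)^2K-\lambda^2K\big)\le e^{-\delta(\lambda,r(K))\,n}\,\vol(K). \]
In particular, $\vol(K-K)\le\big(4e^{-\delta(1/2,\,r(K))}\big)^n\vol(K)$.
\end{thm}

\begin{proof}[{\bf Proof of Theorem \ref{thm:main}}]
Expand the volume in Theorem \ref{thm:diff} into mixed volumes and keep one term:
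\[ \binom nj\lambda^{2j}(1-\lambda)^{2(n-j)}\,V(K[j],-K[n-j])
\le e^{-\delta(\lambda,r(K))\,n}\vol(K). \]
For $\lambda=j/n$, Stirling's formula gives
$\big(\binom nj\lambda^j(1-\lambda)^{n-j}\big)^2\ge\frac n{8j(n-j)}\ge\frac1{8j}$;
see \cite[Ch.~10, Lemma 7]{MS}. The theorem follows.
\end{proof}

We turn to convex hulls. Generalizing a conjecture of F\'ary and R\'edei
\cite{FR}, which concerns $\lambda=\frac12$, the authors of \cite{AEFO}
conjectured that for every $K$ and $\lambda\in[0,1]$ some $x\in K$ satisfies
\begin{equation}\label{eq:FR}
\frac{\vol\big((1-\lambda)(K-x)\vee\lambda(x-K)\big)}{\vol(K)}
\le\frac{\vol\big((1-\lambda)S\vee-\lambda S\big)}{\vol(S)},
\end{equation}
where $S$ is a simplex with centroid at the origin. They proved this in the plane,
and showed in every dimension that the left-hand side is at most $1$. By symmetry
we may assume $\lambda\le\frac12$.

\begin{cor}\label{cor:FR}
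Let $0<\lambda\le\frac12$. For every convex body $K\subset\R^n$ and every $x\in K$,
\[ \vol\big((1-\lambda)(K-x)\vee\lambda(x-K)\big)
\le 6n\exp\big(-(\lambda/2)^{300\,r(K)}\,n\big)\vol(K). \]
If $r(K)\le\dfrac{\log n}{600\log(2/\lambda)}$, then \eqref{eq:FR} holds for every
$x\in K$.
\end{cor}

We do not prove \eqref{eq:FR} for all convex bodies, and we do not determine the
best constant in the exponent of $\delta$; see Remark \ref{rem:open}.

The proof of Theorem \ref{thm:diff} is additive-combinatorial. If the difference
body is almost as large as possible, then a large share of the pairs of points in
two dilates of $K$ can be written as $(x+w,y+w)$, with $x-y$ and $w$ varying
freely. This is the injection behind the Rogers--Shephard inequality and Ruzsa's
triangle inequality \cite{Ruz}. We measure the set of points $x$ and the set of
points $x+w$ by a quantity which resembles $r$. By passing to common neighborhoods
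in two bipartite graphs, as in dependent random choice \cite{FS}, we lower the sum
of the two quantities by a fixed amount at a controlled cost. The sum starts at
$O(1+\lambda r)$ and cannot become negative, which gives the theorem.

\medskip
\noindent{\bf Notations:} We write $A\vee B$ for the convex hull of $A\cup B$, and
$\overline A$ for the closure of $A$. For mixed volumes and the Brunn--Minkowski
inequality we refer to \cite{Sch}. Logarithms are natural.

\medskip
\noindent{\bf Organization of the paper:} Section \ref{sec:sumset} contains a sumset
inequality, which is iterated in Section \ref{sec:proof} to prove Theorem
\ref{thm:diff}. Theorem \ref{thm:example} is proved in Section \ref{sec:example},
and Corollary \ref{cor:FR} in Section \ref{sec:hull}.

\section{A sumset inequality}\label{sec:sumset}

In this section and the next we assume $\vol(K)=1$ and write
\[ r=r(K),\qquad b=\lambda,\qquad a=1-\lambda,\qquad D=\tfrac baK-\tfrac abK .\]
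Define $\kappa$ by
\[ e^{-\kappa n}=(ab)^n\vol(D)=\vol(a^2K-b^2K). \]
Theorem \ref{thm:diff} states that $\kappa\ge\delta(b,r)$.

For $z\in D$ let $x(z)$ be the point of $\frac baK\cap(z+\frac abK)$ nearest to the
origin. It is a Borel function of $z$. Since $1+\frac ba=\frac1a$ and
$1+\frac ab=\frac1b$, the formula
\begin{equation}\label{eq:Psi}
\Psi(z,w)=\big(x(z)+w,\;x(z)-z+w\big)
\end{equation}
defines a map $\Psi:D\times K\to\frac1aK\times\frac1bK$. The difference of the two
coordinates of $\Psi(z,w)$ is $z$, so $\Psi$ is injective. It preserves volume by
Fubini's theorem. In particular $\kappa\ge0$.

For a non-empty bounded set $P\subset\R^n$ and $h>0$ put
\[ \ell_h(P)=\vol(hK-\overline P)^{1/n}-h .\]
This quantity is non-negative, translation invariant and monotone in $P$. By the
Brunn--Minkowski inequality it is also non-decreasing in $h$. We need two more
properties:
\begin{equation}\label{eq:ell}
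\ell_h(tK)\le tr,\qquad \ell_h(P-tK)=t+\ell_{h+t}(P)\qquad(t\ge0).
\end{equation}
The first holds because $t\mapsto\vol(hK-tK)^{1/n}$ is concave, with value $h$ and
derivative $r$ at $t=0$. The second is immediate from $hK+tK=(h+t)K$.

\begin{lem}\label{lem:sumset}
Let $P,T\subset\R^n$ be bounded, and let $E\subset\R^n$ be a measurable set of
positive volume. Suppose that for each $v\in E$ we are given a non-empty set
$P_v\subset P\cap(T+v)$. Let $h>0$ and $t=\inf_{v\in E}\ell_h(P_v)$. Then
\[ t\le a\,\ell_{h/a}(P)+b\,\ell_{h/b}(T)-ab\,\vol(E)^{1/n}
+\kappa(h+t)+\frac{ab}h\,\ell_{h/a}(P)\,\ell_{h/b}(T). \]
\end{lem}

\begin{proof}[{\bf Proof of Lemma \ref{lem:sumset}}]
Set $U=\frac haK-\overline P$ and $U'=\frac hbK-\overline T$. Take $v\in E$,
$x\in\frac{hb}aK$ and $y\in\frac{ha}bK$, and let $B=hK-\overline{P_v}$. Then
$B+x\subset U$ and $B+y\subset U'-v$. Hence
\[ B+x\subset U\cap(U'+x-y-v). \]
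As $\vol(B)\ge(h+t)^n$, we get $\vol(U\cap(U'+u))\ge(h+t)^n$ for every $u\in hD-E$.
The integral of $\vol(U\cap(U'+u))$ over $u\in\R^n$ is $\vol(U)\vol(U')$. Applying
the Brunn--Minkowski inequality to $hD$ and to compact subsets of $-E$, we obtain
\[ (h+t)\Big(\vol(E)^{1/n}+\frac{he^{-\kappa}}{ab}\Big)
\le\Big(\frac ha+\ell_{h/a}(P)\Big)\Big(\frac hb+\ell_{h/b}(T)\Big). \]
Multiply by $ab/h$. Since $t\ge0$ and $e^{-\kappa}\ge1-\kappa$, the left-hand side
becomes at least $ab\,\vol(E)^{1/n}+(1-\kappa)(h+t)$. Expanding the right-hand
side gives the claim.
\end{proof}

\section{Proof of Theorem \ref{thm:diff}}\label{sec:proof}

The \emph{density} of a Borel set $W\subset D\times K$ is $(ab)^n\vol_{2n}(W)$. Thus
$D\times K$ itself has density $e^{-\kappa n}$. We associate with $W$ the sets
\begin{align*}
P(W)&=\{x(z)+w:\ (z,w)\in W\}\subset\tfrac1aK,\\
Q(W)&=\{x(z):\ (z,w)\in W\}\subset\tfrac baK .
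\end{align*}
By \eqref{eq:ell}, for every $h>0$,
\begin{equation}\label{eq:crude}
\ell_h(P(W))\le \frac ra\le2r,\qquad \ell_h(Q(W))\le\frac{br}a\le2br .
\end{equation}
The following lemma lets us move either of these quantities towards the other.
The term $-a$ in its second inequality is the source of the gain.

\begin{lem}\label{lem:step}
Let $W\subset D\times K$ be a Borel set of density at least $4e^{-\eta n}$. Let $N\ge1$
be an integer, let $h>0$, and put $h'=a^Nbh/2$. Assume that
\begin{equation}\label{eq:assume}
\eta\le\frac b{120},\qquad \kappa h\le\frac b{240},\qquad h'\ge\frac{360r^2}b .
\end{equation}
Then there are Borel sets $W_1,W_2\subset W$, each of density at least
$4e^{-(N+2)\eta n}$, such that
\begin{align}
\ell_{h'}(P(W_1))&\le a^N\ell_h(P(W))+(1-a^N)\,\ell_h(Q(W))+\tfrac1{40},\label{eq:stepP}\\
\ell_{h'}(Q(W_2))&\le a^N\ell_h(Q(W))+(1-a^N)\big(\ell_h(P(W))-a\big)+\tfrac1{40}.\label{eq:stepQ}
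\end{align}
\end{lem}

\begin{proof}[{\bf Proof of Lemma \ref{lem:step}}]
We regard $W$ as a bipartite graph $G\subset\Omega\times\Omega'$ in two ways.

\smallskip\noindent
\emph{Case 1, for \eqref{eq:stepP}.} Let $\Omega=\frac1aK$, $\Omega'=\frac1bK$ and
$G=\Psi(W)$. Let $\mu=a^n\vol$ on $\Omega$, and let $\varphi$ be the identity map of
$\Omega$. Put
\[ T=\{z:\ (z,w)\in W\text{ for some }w\},\qquad\sigma=\tfrac1b,\qquad
\tau=\ell_h(Q(W)). \]

\noindent
\emph{Case 2, for \eqref{eq:stepQ}.} Let $\Omega=D$, $\Omega'=-K$ and
$G=\{(z,-w):(z,w)\in W\}$. Let $\mu=(ab)^n\vol$ on $\Omega$, and let $\varphi(z)=x(z)$.
Put
\[ T=P(W),\qquad\sigma=1,\qquad\tau=\ell_h(P(W))-a. \]

In both cases $\mu(\Omega)\le1$, the measure $\mu'=\sigma^{-n}\vol$ is a probability
measure on $\Omega'$, and $(\mu\times\mu')(G)$ is the density of $W$. Moreover,
\begin{equation}\label{eq:edge}
\varphi(u)\in T+v\qquad\text{for all }(u,v)\in G .
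\end{equation}
We also have, in both cases,
\begin{equation}\label{eq:T}
\ell_{h/2}(T)\le\tau+a\sigma,\qquad b(\tau+a\sigma)\le2r .
\end{equation}
In Case 2 the first inequality is monotonicity in $h$. In Case 1 it follows from
$T\subset Q(W)-\frac abK$, from \eqref{eq:ell}, and from $\frac ab\le\frac h2$, which
holds by \eqref{eq:assume}. The second inequality follows from \eqref{eq:crude}
and $r\ge1$.

Let $q=e^{-\eta n}$ and $g_k=a^kbh/2$, so that $g_N=h'$. Write $G_u\subset\Omega'$ and
$G^v\subset\Omega$ for the sections of $G$, and let
\[ A_0=\{u\in\Omega:\ \mu'(G_u)\ge2q\}. \]
Since $4q\le(\mu\times\mu')(G)\le\mu(A_0)+2q$, we have $\mu(A_0)\ge2q$. We shall
construct Borel sets $A_0\supset A_1\supset\dots\supset A_N$ with
\begin{equation}\label{eq:rec}
\mu(A_k)\ge q\,\mu(A_{k-1}),\qquad
\ell_{g_k}(\varphi(A_k))\le a\,\ell_{g_{k-1}}(\varphi(A_{k-1}))+b\tau+\frac b{40}.
\end{equation}

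Given $A_{k-1}$, let
\[ E=\{v\in\Omega':\ \mu(A_{k-1}\cap G^v)\ge q\,\mu(A_{k-1})\}. \]
As $A_{k-1}\subset A_0$, the $\mu'$-average of $\mu(A_{k-1}\cap G^v)$ is at least
$2q\,\mu(A_{k-1})$. Therefore $\mu'(E)\ge q$, and $\vol(E)^{1/n}\ge\sigma(1-\eta)$. For
$v\in E$ the set $P_v=\varphi(A_{k-1}\cap G^v)$ is non-empty, and by \eqref{eq:edge} it
is contained in $\varphi(A_{k-1})\cap(T+v)$.

We apply Lemma \ref{lem:sumset} to these sets at the scale $g_k$. Note that
$g_k/a=g_{k-1}$ and $g_k/b\le h/2$. Also $\ell_g(\varphi(\Omega))\le r/a$ for every
$g$, so that $t=\inf_{v\in E}\ell_{g_k}(P_v)\le2r\le g_k$. With \eqref{eq:T} and
$ab\sigma\le1$, the lemma gives
\begin{align*}
t&\le a\,\ell_{g_{k-1}}(\varphi(A_{k-1}))+b(\tau+a\sigma)-ab\sigma(1-\eta)
+2\kappa g_k+\frac{2r^2}{g_k}\\
&\le a\,\ell_{g_{k-1}}(\varphi(A_{k-1}))+b\tau+\eta+2\kappa h+\frac{2r^2}{h'} .
\end{align*}
Choose $v\in E$ with $\ell_{g_k}(P_v)\le t+r^2/h'$, and set $A_k=A_{k-1}\cap G^v$. By
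\eqref{eq:assume}, each of $\eta$, $2\kappa h$ and $3r^2/h'$ is at most $b/120$. This
proves \eqref{eq:rec}.

Since $b=1-a$, iterating \eqref{eq:rec} yields
\[ \ell_{h'}(\varphi(A_N))\le a^N\ell_{g_0}(\varphi(A_0))+(1-a^N)\tau+\tfrac1{40}. \]
Here $g_0\le h$, and $\varphi(A_0)$ is contained in $P(W)$ in Case 1 and in $Q(W)$ in
Case 2. The set $G\cap(A_N\times\Omega')$ has measure at least
$2q\,\mu(A_N)\ge4q^{N+2}$. Let $W_1$ in Case 1, and $W_2$ in Case 2, be the
corresponding subset of $W$. Then $P(W_1)$, respectively $Q(W_2)$, equals
$\varphi(A_N)$, and the lemma is proved.
\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{thm:diff}}]
Let $\eta_0=\kappa+\frac{\log4}n$, so that $D\times K$ has density $4e^{-\eta_0n}$. Put
\[ M=\lfloor16br\rfloor+9,\qquad h_*=\frac{360r^2}b,\qquad
H=h_*\cdot\frac{16r^2}b\Big(\frac{16}b\Big)^{2M}. \]
We claim that
\begin{equation}\label{eq:claim}
\eta_0>\frac b{240H}.
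\end{equation}
Suppose not. We apply Lemma \ref{lem:step} a total of $2M+1$ times, starting from
$W=D\times K$, $\eta=\eta_0$ and $h=H$. After each application we replace $W$ by $W_1$
or $W_2$, $\eta$ by $(N+2)\eta$, and $h$ by $h'$. The first application uses
$N_0=\lceil b^{-1}\log(2r)\rceil$, and all the others use $N_1=\lceil1/b\rceil$.

We first check \eqref{eq:assume}. Since $\frac14\le a^{1/b}\le\frac1e$ and
$a\ge\frac12$,
\[ \frac1{8r^2}\le a^{N_0}\le\frac1{2r},\qquad \frac18\le a^{N_1}\le\frac1e. \]
Also $N_0+2\le16r^2/b$ and $N_1+2\le16/b$. So the first application divides $h$, and
multiplies $\eta$, by at most $16r^2/b$, and each later one by at most $16/b$.
Consequently all the scales lie in $[h_*,H]$, and throughout the process
$\eta\le\eta_0H\le b/240$ and $\kappa h\le\eta_0H\le b/240$. Thus \eqref{eq:assume}
holds at every step.

We follow the non-negative quantity
\[ \Phi=\ell_h(P(W))+\ell_h(Q(W)). \]
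In the first application we take $W_1$. By \eqref{eq:stepP} and \eqref{eq:crude}, after
this step
\[ \Phi\le\big(1+2br+\tfrac1{40}\big)+2br\le4br+2 .\]
The remaining applications form $M$ rounds. In each round we first take $W_1$ and
then, in the next application, $W_2$. Let $\xi=\ell_h(P(W))$ and $\chi=\ell_h(Q(W))$ at
the start of a round, and let $\theta=a^{N_1}$. Neither of the two quantities
increases when $W$ or $h$ decreases. Hence, by \eqref{eq:stepP} and \eqref{eq:stepQ},
at the end of the round they are at most
\[ \theta\xi+(1-\theta)\chi+\tfrac1{40}\qquad\text{and}\qquad
\theta\chi+(1-\theta)(\xi-a)+\tfrac1{40}, \]
respectively. So each round lowers $\Phi$ by at least
\[ (1-\theta)a-\frac1{20}\ge\frac12\Big(1-\frac1e\Big)-\frac1{20}>\frac14 .\]
As $M>16br+8$, the final value of $\Phi$ is negative. This contradiction proves
\eqref{eq:claim}.

We now use $b\le\frac12$, $\;240\cdot360\cdot16<2^{21}$, and
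$r\le2^{br}/b\le b^{-1-br}$. They give
\[ \frac b{240H}\ge\frac{b^3}{2^{21}r^4}\,b^{10M}\ge b^{118+164br}\ge\delta(b,r). \]
Thus $\kappa+\frac{\log4}n\ge\delta(b,r)$.

Finally, apply this to the Cartesian power $K^p\subset\R^{pn}$. Since
$\vol(K^p-tK^p)=\vol(K-tK)^p$ for every $t\ge0$, the bodies $K^p$ and $K$ have the same
$\kappa$ and, by differentiation at $t=0$, the same $r$. Hence
$\kappa+\frac{\log4}{pn}\ge\delta(b,r)$ for every $p$, and so $\kappa\ge\delta(b,r)$.
\end{proof}

\section{Truncated simplices}\label{sec:example}

\begin{proof}[{\bf Proof of Theorem \ref{thm:example}}]
Let $S$ be the convex hull of the standard basis $e_1,\dots,e_{n+1}$ of $\R^{n+1}$. We
work in its affine hull, with the centroid $o$ of $S$ as the origin. Put
\[ t=\frac{s+1}{n+1},\qquad K_s=\{x\in S:\ x_i\le t\text{ for all }i\}. \]
If $x\in K_s$, the coordinates of $o-(x-o)/s$ lie between $0$ and
$\frac{1+1/s}{n+1}\le t$. Therefore $s(K_s)\le s$.

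For a polytope $L$ with faces $F(L,u)$ and support function $h_L$ one has
\begin{equation}\label{eq:faces}
V(L[j],-L[n-j])=\frac1n\sum_uh_L(u)\,
V_{n-1}\big(F(L,u)[j-1],\,F(-L,u)[n-j]\big),
\end{equation}
where $u$ runs over unit vectors; see \cite[\S5.1]{Sch}. For $L=S$ the sum equals
$\binom nj\vol(S)$. Its non-zero terms correspond to the sets
$I\subset\{1,\dots,n+1\}$ with $j$ elements, the two faces being $S_I$ and $-S_{I^c}$,
where $S_I$ is the convex hull of $\{e_i:i\in I\}$. These faces are parallel to
complementary subspaces of $u^\perp$, of dimensions $j-1$ and $n-j$. For compact convex
subsets of the two faces, the mixed volume in \eqref{eq:faces} is therefore a fixed
multiple of the product of their volumes.

Let $p_k$ be the probability that a uniform random point of the standard simplex in
$\R^k$ has all its coordinates at most $t$. Assume $jt>1$, which holds in both parts of
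the theorem. In the direction corresponding to $I$, the body $K_s$ has the same support
value as $S$, and the two faces are $K_s\cap S_I$ and $-(K_s\cap S_{I^c})$. All other
terms of \eqref{eq:faces} for $L=K_s$ are non-negative. Hence
\begin{equation}\label{eq:pp}
V(K_s[j],-K_s[n-j])\ge p_j\,p_{n+1-j}\binom nj\vol(S)
\ge p_j\,p_{n+1-j}\binom nj\vol(K_s).
\end{equation}

To estimate $p_k$, write the random point as $(\xi_1,\dots,\xi_k)/\Sigma$, where the
$\xi_i$ are independent standard exponential variables and $\Sigma$ is their sum.
Suppose $kt\ge6$. Conditionally on the event that $\xi_i\le kt/2$ for all $i$, each
$\xi_i$ has mean at least $\frac45$ and second moment at most $2$. By the Paley--Zygmund
inequality, the conditional probability that $\Sigma\ge k/2$ is at least
$(\frac38)^2\cdot\frac{8}{25}>\frac1{25}$. So
\[ p_k\ge\frac1{25}\big(1-e^{-kt/2}\big)^k\ge\frac1{25}\exp\big(-2ke^{-kt/2}\big). \]
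Now $t\ge s/n$, so $jt\ge\lambda s\ge6$. The function $k\mapsto ke^{-kt/2}$ decreases for
$k\ge j$, and $n+1-j\ge j$. Hence both $p_j$ and $p_{n+1-j}$ are at least
$\frac1{25}\exp(-2je^{-\lambda s/2})$, and \eqref{eq:pp} gives the first assertion.

For the second, the union bound gives $p_k\ge1-k(1-t)^{k-1}$. When
$s=(2+\varepsilon)\log n$ and $k=n/2+O(1)$, the right-hand side is
$1-n^{-\varepsilon/2+o(1)}$. Together with \eqref{eq:pp} and \eqref{eq:God}, this
completes the proof.
\end{proof}

\section{Convex hulls}\label{sec:hull}

\begin{proof}[{\bf Proof of Corollary \ref{cor:FR}}]
We may assume $x=0$ and $\vol(K)=1$. Write $r=r(K)$ and $V_i=V(K[n-i],-K[i])$. We start
as in \cite{RS2} and the appendix of \cite{AEFO}. The body
\[ C=\big((1-\lambda)K\times\{0\}\big)\vee\big(-\lambda K\times\{1\}\big)\subset\R^{n+1} \]
contains a vertical segment of length one, and its projection to $\R^n$ is
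$(1-\lambda)K\vee-\lambda K$. By the section--projection inequality of \cite{RS2}, the
volume of this projection is at most $(n+1)\vol_{n+1}(C)$. Integrating the volumes of the
horizontal sections of $C$, we get
\[ \vol\big((1-\lambda)K\vee-\lambda K\big)\le\sum_{i=0}^n\lambda^i(1-\lambda)^{n-i}V_i .\]

By \eqref{eq:God} and Hoeffding's inequality, the terms with
$|i-\lambda n|>\lambda n/2$ add up to at most $2e^{-\lambda^2n/2}$. For the other indices,
$\lambda_i=\min\{i,n-i\}/n$ lies in $[\frac\lambda2,\frac12]$, so that
$\delta(\lambda_i,r)\ge\gamma:=(\lambda/2)^{300r}$. By Theorem \ref{thm:main}, these terms
add up to at most $4ne^{-\gamma n}$. Since $\lambda^2/2\ge\gamma$, the first assertion
follows.

If $r\le\log n/(600\log(2/\lambda))$, then $\gamma\ge n^{-1/2}$. Also $n\ge4^{600}$,
because $r\ge1$. The bound is then at most $6ne^{-\sqrt n}<\frac1{n+1}$. On the other hand,
by \cite[Lemma 2.1]{AEFO} the right-hand side of \eqref{eq:FR} is the largest of the
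numbers $\binom nk(1-\lambda)^k\lambda^{n-k}$, and so it is at least $\frac1{n+1}$.
\end{proof}

\begin{rem}{\rm
For $\lambda=\frac12$, the order $\log n$ in Corollary \ref{cor:FR} is the limit of any
argument that gains a constant factor in \eqref{eq:FR}. Indeed, by monotonicity of mixed
volumes,
\[ \vol\big((K-x)\vee(x-K)\big)\ge V(K[j],-K[n-j]) \]
for all $x$ and $j$. Taking $j=\lfloor n/2\rfloor$ in Theorem \ref{thm:example}, we see that
for $K=K_s$ with $s=(2+\varepsilon)\log n$, the left-hand side of \eqref{eq:FR} is at least
$1-o(1)$ times the right-hand side, for every $x$.}
\end{rem}

\begin{rem}\label{rem:open}{\rm
We have not tried to optimize the constant $200$. Theorems \ref{thm:main} and
\ref{thm:example} determine the order of $\log(1/\delta)$ for each fixed $\lambda$, but as
$\lambda\to0$ they differ by a factor $\log(1/\lambda)$. The truncated simplices suggest
that the best value of $\delta$ is $\lambda e^{-(1+o(1))\lambda r}$ as $\lambda r\to\infty$,
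and that the threshold for the middle mixed volume is $(2+o(1))\log n$. We leave both
statements open.}
\end{rem}

\end{document}
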